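# On online approximations for CSPs with lookahead

Claude

*Autonomous unpublished manuscript*

## Abstract

In the online version of a maximum constraint satisfaction problem (CSP), the $n$ variables arrive in adversarial order and each must be assigned on arrival. An algorithm has *lookahead $r$* if it sees the instance up to distance $r$ from the variables that have arrived; this is the randomized online-LOCAL model. Lalani [Lal26] recently showed that lookahead $1$ cannot beat the ratio $\frac34$ for Max-SAT. At the other end, low-diameter decompositions give ratio $1-\epsilon$ with lookahead $O(\epsilon^{-1}\log n)$.

We close this gap for every finite CSP. Let $\alpha_{\mathrm{LP}}$ be the integrality ratio of its basic linear program. Every ratio below $\alpha_{\mathrm{LP}}$ is achievable with constant lookahead. For every ratio strictly between $\alpha_{\mathrm{LP}}$ and $1$, the optimal lookahead is
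$$\Theta\big(2^{\log^* n}\big).$$
For instance, lookahead $o(2^{\log^* n})$ cannot beat a random cut by a constant, even on bipartite graphs, while lookahead $O(\epsilon^{-3}2^{\log^* n})$ gives a $(1-\epsilon)$-approximate maximum cut in every graph. The latter algorithm is not computationally efficient.

Separately, we give a simple algorithm with lookahead $1$ and the optimal ratio $q^{1-k}$ for general CSPs of arity $k$ over an alphabet of size $q$.

## 1 Introduction

We study how far an online algorithm must see into a constraint satisfaction problem in order to solve it well. We first fix the model.

### 1.1 Setup: The online approximability of CSPs

#### 1.1.1 CSPs

Fix $q,k\ge2$ and a finite family $\mathcal F$ of predicates over $[q]$, each of arity at most $k$ and not identically zero. An instance $\Psi$ of Max-CSP$(\mathcal F)$ on the variable set $[n]$ is a set of *constraints* $e$ with weights $w_e>0$. Each constraint applies some $f_e\in\mathcal F$ to a tuple of distinct variables. We write all tuples as $k$-tuples; shorter ones are treated in the same way.

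For $x\in[q]^n$, let $\mathsf{val}_\Psi(x)=\sum_e w_ef_e(x)$. Let $\mathsf{opt}(\Psi)=\max_x\mathsf{val}_\Psi(x)$ and $W=\sum_e w_e$. A uniformly random assignment shows that
$$\mathsf{opt}(\Psi)\ge q^{-k}W. \tag{1.1}$$

#### 1.1.2 The basic LP

Let $\Delta_q$ be the set of distributions on $[q]$. For $y_1,\dots,y_k\in\Delta_q$, let $f^+(y_1,\dots,y_k)$ be the maximum of $\mathbb E_\pi f$ over distributions $\pi$ on $[q]^k$ with these marginals. Let $f^\times(y_1,\dots,y_k)$ be the expectation of $f$ under the product distribution. The *basic LP* value and its *integrality ratio* are
$$\mathsf{lp}(\Psi)=\max_{y\in\Delta_q^n}\sum_e w_ef_e^+(y),\qquad \alpha_{\mathrm{LP}}(\mathcal F)=\inf_\Psi\frac{\mathsf{opt}(\Psi)}{\mathsf{lp}(\Psi)}.$$
The ratio is $\frac12$ for Max-Cut and Max-DiCut, and $\frac34$ for Max-SAT with clauses of length at most $k$ (see [Tre98, GW94]).

#### 1.1.3 Online algorithms with lookahead

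Two variables are *adjacent* if they share a constraint, and distances refer to this graph. An *input* is an instance together with an order of its variables. It is fixed before the algorithm tosses its coins. The algorithm knows $n$, and its time and memory are unrestricted unless we say otherwise.

At time $t$, the $t$-th variable arrives and must be assigned irrevocably. With *lookahead* $r\ge1$, the algorithm's *view* at time $t$ consists of:

- the first $t$ variables, in order;
- every constraint, with its weight, that contains a variable at distance at most $r-1$ from one of them.

The algorithm is *$\alpha$-competitive* if its output $x$ satisfies $\mathbb E\,\mathsf{val}_\Psi(x)\ge\alpha\cdot\mathsf{opt}(\Psi)$ on every input.

With lookahead $1$, an arriving variable reveals its own constraints in full. This is "input model 3" in the literature on online Max-SAT [PB16]. For general $r$, up to changing $r$ by one, this is the randomized online-LOCAL model [AEL+23, ACA+25].

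Finally, let $\mathsf{tow}(0)=1$ and $\mathsf{tow}(L+1)=2^{\mathsf{tow}(L)}$, and let $\log^*n$ be the least $L$ with $\mathsf{tow}(L)\ge n$.

### 1.2 Prior work and motivations

#### 1.2.1 Prior results on online and local algorithms

With lookahead $1$, randomized greedy algorithms achieve $\frac34$ for Max-SAT [PSWZ17] and $\frac12$ for Max-DiCut [BFNS15]. Poloczek, Schnitger, Williamson, and van Zuylen [PSWZ17] showed that $\frac34$ is optimal when clauses are only partly revealed. Lalani [Lal26] recently proved that it remains optimal when they are revealed in full. We know of no such lower bound for lookahead $2$.

With lookahead $O(\epsilon^{-1}\log n)$, one can compute a low-diameter decomposition [MPX13] and solve each cluster optimally, which gives ratio $1-\epsilon$. This works already in the distributed LOCAL model, where Chang and Li [CL23] showed that $\Omega(\epsilon^{-1}\log n)$ rounds are necessary for Max-Cut.

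That lower bound does not transfer to online algorithms, which remember everything they have seen. Indeed, randomized online-LOCAL simulates the classical, quantum, and non-signaling distributed models, and it can be exponentially stronger than all of them [ACA+25].

#### 1.2.2 Questions left by previous work

These results leave three questions.

1. Does some constant lookahead beat $\frac34$ for Max-SAT, or $\frac12$ for Max-Cut?
2. What is the best ratio achievable with constant lookahead for a general CSP?
3. Is logarithmic lookahead necessary for ratio $1-\epsilon$?

### 1.3 Our results

We answer all three questions.

#### 1.3.1 An approximation scheme with almost constant lookahead

In Section 4, we prove the following.

**Theorem 1.1.** *For every $\mathcal F$ and $\epsilon\in(0,1)$, Max-CSP$(\mathcal F)$ has a $(1-\epsilon)$-competitive algorithm with lookahead $O(kq^{3k}\epsilon^{-3}\,2^{\log^*n})$.*

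There is no assumption on degrees or weights.

#### 1.3.2 A matching lower bound

In Section 5, we show that asymptotically smaller lookahead gives no advantage over the basic LP.

**Theorem 1.2.** *For every $\mathcal F$ and $\epsilon>0$, there is $c>0$ such that, for all $n$, no algorithm with lookahead $r<c\cdot2^{\log^*n}$ is $(\alpha_{\mathrm{LP}}(\mathcal F)+\epsilon)$-competitive for Max-CSP$(\mathcal F)$ on $n$ variables.*

This extends the bound of [Lal26] from Max-SAT to every CSP, and from lookahead $1$ to the largest possible range, up to a constant factor.

#### 1.3.3 Optimal algorithms with constant lookahead

In Section 6, we show that the ratio in Theorem 1.2 is the right one.

**Theorem 1.3.** *For every $\mathcal F$ and $\epsilon>0$, Max-CSP$(\mathcal F)$ has a polynomial-time $(\alpha_{\mathrm{LP}}(\mathcal F)-\epsilon)$-competitive algorithm with lookahead $O_{\mathcal F}(\epsilon^{-2})$.*

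Together, the three theorems give a dichotomy.

**Corollary 1.4.** *Fix $\mathcal F$ and $\alpha\in(0,1)$. The least lookahead that permits competitive ratio $\alpha$ is $O(1)$ if $\alpha<\alpha_{\mathrm{LP}}(\mathcal F)$, and $\Theta(2^{\log^*n})$ if $\alpha>\alpha_{\mathrm{LP}}(\mathcal F)$.*

For the family of all predicates, lookahead $1$ already reaches the threshold.

**Theorem 1.5.** *For all fixed $q$ and $k$, there is a polynomial-time algorithm with lookahead $1$ that is $q^{1-k}$-competitive for every CSP of arity at most $k$ over $[q]$.*

To see that this is optimal, take all $q^k$ conjunctions on the same $k$ variables. This instance has $\mathsf{opt}=1$ and $\mathsf{lp}\ge q^{k-1}$, so Theorem 1.2 applies.

### 1.4 Related work

The basic LP is also the threshold for constant-time algorithms on bounded-degree CSPs [Yos11] and for multi-pass streaming algorithms [FMW25]. Theorem 1.3 follows the plan of Yoshida [Yos11], who solves the LP locally and rounds it by the method of Raghavendra and Steurer [RS09]. We use a gradient method to avoid a degree bound.

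The function $2^{\log^*n}$ has appeared in differential privacy. Cohen, Lyu, Nelson, Sarlós, and Stemmer [CLN+23], building on [BNS13, BNSV15], showed that it is the optimal error for private quasi-concave optimization, up to lower-order factors. The recursions in Section 3 are adaptations of the ones in those papers. We need different guarantees and no lower-order losses, so we prove them in full.

Kesselheim, Molinaro, Patton, and Singla [KMPS26] design online algorithms by applying the minimax theorem and then following the posterior of the offline optimum. The proof of Theorem 1.1 uses this principle, except that we sample from the posterior at a past time.

## 2 Our techniques

### 2.1 Agreeing on a time

Adjacent variables may arrive far apart, and the best solution of the visible instance may change completely in between. They can still coordinate if they agree on a single past time and both consult a solution recorded then.

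Let $t_j(v)$ be the first arrival time of a variable within distance $j$ of $v$. Then $t_0(v)\ge t_1(v)\ge\cdots$, and the algorithm knows $t_0(v),\dots,t_r(v)$ when $v$ arrives. For adjacent $u,v$,
$$t_{j+1}(u)\le t_j(v). \tag{2.1}$$
This leads to the following notion.

**Definition 2.1.** Two nondecreasing integer sequences $\sigma,\sigma'$ of length $m$ are *interleaved* if $\sigma_i\le\sigma'_{i+1}$ and $\sigma'_i\le\sigma_{i+1}$ for all $i<m$. An *interior point* of $\sigma$ is an integer in $[\sigma_1,\sigma_m]$.

Section 3 shows that interleaved sequences in $[n]$ can agree on an interior point once their length is a large multiple of $2^{\log^*n}$. At a small multiple, there is a distribution on which they almost never agree.

### 2.2 Using the agreed time

Agreement alone is not enough. The time chosen by a constraint depends on later arrivals, so the adversary could steer each constraint toward a time at which the recorded solution violates it.

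By the minimax theorem, we may assume that the input comes from a known distribution. At each time, we record a sample from the posterior distribution of the optimum. The probability that this sample satisfies a given constraint is a bounded martingale, so it can move substantially in only a few of many consecutive time windows. We choose the time inside a random window, where steering has little effect.

### 2.3 Making agreement necessary

For the lower bound, we encode a fractional solution of an LP gap instance by strings of length $R$, as in a dictatorship test [Rag08]. Reading any one coordinate of all strings attains the LP value.

Copies of this gadget are merged repeatedly, with their coordinates randomly permuted at every merge. An algorithm can read a consistent coordinate within a merged block, but a later merge destroys that consistency. We show that it gains over independent rounding only if adjacent variables lose their consistency at the same merge. That merge would be a common interior point of two interleaved sequences.

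## 3 Interior points of interleaved sequences

For nonnegative measures $\mu,\mu'$ on the integers, each of total mass at most $1$, define their *overlap* by
$$\mathsf{ov}(\mu,\mu')=\sum_t\sqrt{\mu(t)\mu'(t)}.$$
This section proves two lemmas.

**Lemma 3.1.** *For every $n$ and $\delta\in(0,1]$, there are $m\le80\cdot2^{\log^*n}/\delta$ and a random map $\varphi$ on nondecreasing sequences in $[n]^m$ with the following properties. The value $\varphi(\sigma)$ is always an interior point of $\sigma$. If $\sigma,\sigma'$ are interleaved, then $\Pr[\varphi(\sigma)\ne\varphi(\sigma')]\le\delta$.*

**Lemma 3.2.** *Let $K\ge2$, $L\ge0$, and $m=2^L$. There are $T\ge m$ with $\log^*T\le L+O_K(1)$, and a random tuple $(\sigma^1,\dots,\sigma^K)$ of pairwise interleaved sequences in $[T]^m$, with the following property. Suppose each sequence $\sigma$ is given a measure $\mu_\sigma$ of total mass at most $1$, with mass at most $\eta$ outside $[\sigma_1,\sigma_m]$. Then for independent uniform $j,j'\in[K]$,*
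$$\mathbb E\,\mathsf{ov}(\mu_{\sigma^j},\mu_{\sigma^{j'}})\le\frac2K+2\sqrt\eta .$$

*Proof of Lemma 3.1.* Set
$$D_0=3,\quad D_{L}=2^{D_{L-1}-1},\qquad g_L=\lceil9(3/2)^L/\delta\rceil,\qquad m_{-1}=0,\quad m_L=2(m_{L-1}+g_L).$$
We construct $\varphi_L$ for sequences of length $m_L$ in $\{0,\dots,D_L-1\}$, with disagreement probability at most $\sum_{i\le L}3/g_i\le\delta$. By induction $D_L\ge\mathsf{tow}(L)+2$. Also
$$m_L=\sum_{i\le L}2^{L-i+1}g_i\le80\cdot2^L/\delta.$$
So taking $L=\log^*n$ proves the lemma.

Let $h=m_L/2$, and consider the nested intervals $I_j(\sigma)=[\sigma_{h+1-j},\sigma_{h+j}]$ for $j\in[h]$. If $\sigma,\sigma'$ are interleaved, then
$$I_j(\sigma)\subseteq I_{j+1}(\sigma')\ \text{ for } j<h,\qquad I_1(\sigma)\cap I_1(\sigma')\ne\emptyset. \tag{3.1}$$

*Step 1: Finding three candidates.* We find a set $C(\sigma)$ of at most three points that meets $I_{m_{L-1}+1}(\sigma)$. If $L=0$, take $C(\sigma)=\{0,1,2\}$.

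Otherwise, put $\ell=m_{L-1}$. A *dyadic interval* of scale $s$ is a set $\{a2^s,\dots,(a+1)2^s-1\}$. For $j\in[\ell]$, let $s_j$ be the least scale of a dyadic interval containing $I_j(\sigma)$. This is a nondecreasing sequence in $\{0,\dots,D_{L-1}-1\}$. Let $s=\varphi_{L-1}(s_1,\dots,s_\ell)$. Since $s\ge s_1$, a unique dyadic interval $Q$ of scale $s$ contains $I_1(\sigma)$. Let $C(\sigma)$ consist of $\min Q$, $\max Q$, and, if $s\ge1$, the last point of the left half of $Q$.

We check that $C(\sigma)$ meets $I_\ell(\sigma)$. If $I_\ell(\sigma)\not\subseteq Q$, then it contains an endpoint of $Q$. If $I_\ell(\sigma)\subseteq Q$, then $s=s_\ell$. In that case either $s=0$ and $I_\ell(\sigma)=Q$, or $I_\ell(\sigma)$ meets both halves of $Q$ and contains the third candidate.

By (3.1), interleaved $\sigma,\sigma'$ give interleaved sequences of scales. If $\varphi_{L-1}$ returns the same scale for both, then the two dyadic intervals intersect, again by (3.1). They are therefore equal, and $C(\sigma)=C(\sigma')$.

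*Step 2: Choosing a candidate.* Draw $j$ uniformly from the $g_L$ values $m_{L-1}+1,\dots,h$, independently of $\varphi_{L-1}$, and set
$$\varphi_L(\sigma)=\min\big(C(\sigma)\cap I_j(\sigma)\big).$$
This is an interior point. Suppose $C(\sigma)=C(\sigma')$ but the outputs differ. Then some candidate lies in exactly one of $I_j(\sigma)$ and $I_j(\sigma')$. By (3.1), $j$ is the first index at which that candidate belongs to $I_j(\sigma)\cup I_j(\sigma')$. So at most three values of $j$ are bad, and this step adds at most $3/g_L$ to the disagreement probability. ∎

For Lemma 3.2, we use three standard facts, proved in Appendix A.

**Proposition 3.3.**

1. *Pushing both measures forward by the same map does not decrease their overlap.*
2. *For random measures, $\mathbb E\,\mathsf{ov}(\mu,\mu')\le\mathsf{ov}(\mathbb E\mu,\mathbb E\mu')$.*
3. *Removing mass at most $\eta$ from each measure decreases the overlap by at most $2\sqrt\eta$.*

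*Proof of Lemma 3.2.* Set $T_0=K$, $B_L=4^{L+2}K^2$, and $T_{L+1}=B_L^{T_L}$. We prove the statement for $T=T_L$, with $2/K$ replaced by
$$\epsilon_L=\frac1K+\sum_{i<L}\frac2{\sqrt{B_i}}\le\frac2K.$$
By Proposition 3.3(3), for each $L$ it suffices to treat $\eta=0$.

For $L=0$, let $\sigma^j$ be the one-term sequence $(j)$. The overlap vanishes unless $j=j'$.

To pass from $L$ to $L+1$, identify $[T_{L+1}]$ with the leaves, in order, of a complete $B_L$-ary tree of height $T_L$. For a leaf $y$, let $Q_s(y)$ be the interval of leaves below its ancestor at height $s$. For $\sigma\in[T_L]^m$, define
$$\sigma[y]=\big(\min Q_{\sigma_m}(y),\dots,\min Q_{\sigma_1}(y),\ \max Q_{\sigma_1}(y),\dots,\max Q_{\sigma_m}(y)\big).$$
The intervals $Q_s(y)$ are nested, so interleaved $\sigma,\sigma'$ give interleaved $\sigma[y],\sigma'[y]$. The new tuple is $(\sigma^1[y],\dots,\sigma^K[y])$, where $y$ is uniform and independent of the old tuple.

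Suppose we are given measures $\mu$ for the new sequences, with $\eta=0$. Push $\mu_{\sigma[y]}$ forward by the map that sends a leaf to the height of its lowest common ancestor with $y$. Let $\nu_\sigma$ be the average of the resulting measure over $y$.

The measure $\nu_\sigma$ has no mass above $\sigma_m$, because $\mu_{\sigma[y]}$ is supported on $Q_{\sigma_m}(y)$. Next, the interval $Q_{\sigma_1}(y)$ determines $\sigma[y]$, and conditioned on this interval, $y$ is uniform in it. A fixed leaf then shares an ancestor of height less than $\sigma_1$ with $y$ with probability at most $1/B_L$. So $\nu_\sigma$ has mass at most $1/B_L$ below $\sigma_1$. Parts 1 and 2 of Proposition 3.3, followed by the induction hypothesis, give
$$\mathbb E\,\mathsf{ov}(\mu_{\sigma^j[y]},\mu_{\sigma^{j'}[y]})\le\mathbb E\,\mathsf{ov}(\nu_{\sigma^j},\nu_{\sigma^{j'}})\le\epsilon_L+\frac{2}{\sqrt{B_L}}=\epsilon_{L+1}.$$

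It remains to bound $T_L$. We have $T_L\ge\max(K,2^L)$, so $\log_2B_L\le8T_L$. Thus $U_L=32T_L^2$ satisfies $U_{L+1}\le2^{U_L}$, and $\log^*T_L\le L+\log^*U_0$. ∎

## 4 The approximation scheme: Proving Theorem 1.1

Set $\delta=\epsilon/(2kq^k)$ and $J=\lceil4q^{2k}/\epsilon^2\rceil$. Take $m$ and $\varphi$ from Lemma 3.1, and let $r=Jm+1$. This is within the bound of Theorem 1.1. The theorem reduces to the following distributional statement.

**Lemma 4.1.** *For every finitely supported distribution on inputs with $n$ variables, some algorithm with lookahead $r$ satisfies $\mathbb E\,\mathsf{val}_\Psi(x)\ge(1-\epsilon)\,\mathbb E\,\mathsf{opt}(\Psi)$.*

*Proof of Theorem 1.1.* Fix a finite set of inputs. Consider the finite zero-sum game in which one player picks a deterministic algorithm, the other picks an input from the set, and the payoff is $\mathsf{val}_\Psi(x)-(1-\epsilon)\mathsf{opt}(\Psi)$. By Lemma 4.1 and the minimax theorem, one randomized algorithm is $(1-\epsilon)$-competitive on the whole set.

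To handle all real weights at once, describe an algorithm by a point of $\Delta_q$ for each view and each list of earlier answers. These descriptions form a compact space in the product topology. Being $(1-\epsilon)$-competitive on one input is a closed condition, and every finite collection of these conditions can be met. Hence all of them can be met together. ∎

*Proof of Lemma 4.1.* Let $z\in[q]^n$ be the lexicographically first optimal assignment of the random input. Let $\mathcal V_t$ be the $\sigma$-field generated by the view at time $t$. A view determines all earlier views, so $(\mathcal V_t)$ is a filtration. The algorithm is as follows.

1. At the start, draw $\varphi$ and a uniform $i\in[J]$.
2. At each time $t$, use fresh coins to draw $z^t\in[q]^n$ from the conditional distribution of $z$ given the current view, and store it.
3. When $v$ arrives, compute
$$\tau(v)=\varphi\big(t_{im}(v),\,t_{im-1}(v),\dots,t_{(i-1)m+1}(v)\big)$$
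and output $x_v=z^{\tau(v)}_v$.

Since $\tau(v)\le t_0(v)$, the sample $z^{\tau(v)}$ is available when it is needed.

Fix a possible constraint $e$, meaning a predicate and a tuple of variables. Its weight $w_e$ is a random variable, which we take to be $0$ if $e$ is absent. Assume $\mathbb Ew_e>0$, and write $\mathbb E_e[X]=\mathbb E[w_eX]/\mathbb E[w_e]$. Let $v$ be the first variable in the tuple, and define the martingale
$$P(t)=\mathbb E[f_e(z)\mid\mathcal V_t]\in[0,1].$$

*The variables of $e$ usually agree.* If $w_e>0$, then by (2.1) the sequences used by the variables of $e$ are interleaved. So, given the input and $i$, all of them choose the time $\tau(v)$ except with probability at most $k\delta$. Moreover, given the input, $i$, and $\varphi$, the expectation of $f_e(z^t)$ is $P(t)$ for every $t$. Therefore
$$\mathbb E_ef_e(x)\ge\mathbb E_eP(\tau(v))-k\delta. \tag{4.1}$$

*The chosen time is almost as good as a stopping time.* Let $S_a=t_{am}(v)$ for $0\le a\le J$, so that $S_J\le\dots\le S_0$. These are stopping times, since the view shows whether $v$ is within distance $am\le r-1$ of an arrived variable.

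At time $S_J$, all constraints containing $v$ are visible, so $w_e$ is $\mathcal V_{S_J}$-measurable. Hence, from time $S_J$ on, $P$ is also a martingale under $\mathbb E_e$, and
$$\mathbb E_eP(S_a)=\mathbb E_ef_e(z)\quad\text{for all }a.$$
For $a\in[J]$, let $Y_a=\max_{S_a\le t\le S_{a-1}}|P(t)-P(S_a)|$. Doob's $L^2$ inequality and the orthogonality of martingale increments give
$$\sum_{a=1}^J\mathbb E_eY_a^2\le4\sum_{a=1}^J\mathbb E_e\big(P(S_{a-1})-P(S_a)\big)^2=4\,\mathbb E_e\big(P(S_0)-P(S_J)\big)^2\le1.$$
The last step holds because a $[0,1]$-valued variable has conditional variance at most $\frac14$. As $i$ is uniform and independent of the input, Cauchy–Schwarz yields $\mathbb E_eY_i\le J^{-1/2}$. We always have $S_i\le\tau(v)\le S_{i-1}$, so
$$\mathbb E_eP(\tau(v))\ge\mathbb E_ef_e(z)-J^{-1/2}. \tag{4.2}$$

Combine (4.1) and (4.2), multiply by $\mathbb Ew_e$, and sum over $e$. By (1.1),
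$$\mathbb E\,\mathsf{val}_\Psi(x)\ge\mathbb E\,\mathsf{opt}(\Psi)-(k\delta+J^{-1/2})\,\mathbb EW\ge(1-\epsilon)\,\mathbb E\,\mathsf{opt}(\Psi).\qquad∎$$

## 5 The LP barrier: Proving Theorem 1.2

### 5.1 The hard instances

Let $\Phi$ be an instance of total weight $1$ on a variable set $V$, with
$$\mathsf{opt}(\Phi)\le(\alpha_{\mathrm{LP}}(\mathcal F)+\epsilon/2)\,\mathsf{lp}(\Phi).$$
Fix an optimal LP solution, with a distribution $y_v$ for each variable and a distribution $\pi_e$ for each constraint. The feasible region is a rational polytope, so we may assume that all probabilities are multiples of $1/R$ for some integer $R$.

Let $A_v\subseteq[q]^R$ be the set of strings with empirical distribution $y_v$. For a constraint $e$ on $(v_1,\dots,v_k)$, let $A_e$ be the set of $k\times R$ matrices whose columns have empirical distribution $\pi_e$. The symmetric group on $[R]$ acts transitively on each $A_v$ and each $A_e$. In particular, row $i$ of a uniform element of $A_e$ is uniform in $A_{v_i}$.

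Fix an integer $K>4k^2q^{k+1}|V|/\epsilon$, and put $N=K^2$. Given $L$, take $m=2^L$, $T$, and the random tuple from Lemma 3.2.

*A random tree.* For $t\in[T+1]$, let $\mathcal B_t$ be a set of $N^{T+1-t}$ nodes. For $t\in[T]$, *link $t$* consists of a uniformly random $N$-to-one parent map $\mathcal B_t\to\mathcal B_{t+1}$, together with an independent uniform permutation $g_b$ of $[R]$ for each $b\in\mathcal B_t$. Different links are independent. A string or matrix $a$ at the parent of $b$ is *transported* to $b$ by replacing it with $g_ba$.

*Variables.* The instance $\Psi$ has a variable $(\sigma,v,b,a)$ for each nondecreasing $\sigma\in[T]^m$, each $v\in V$, each $b\in\mathcal B_{\sigma_1}$, and each $a\in A_v$. It arrives in *phase* $\sigma_m$. Phases occur in increasing order, with a fixed order inside each phase. The variables and their order do not depend on the links.

*Constraints.* Given the links, the weight of a constraint of $\Psi$ is the probability that the following experiment produces it.

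1. Draw the tuple $(\sigma^1,\dots,\sigma^K)$ and independent uniform $j_1,\dots,j_k\in[K]$.
2. Draw a constraint $e$ of $\Phi$ according to its weight. Let its variables be $(v_1,\dots,v_k)$.
3. Draw a uniform matrix $a^{T+1}\in A_e$ and a uniform root-to-leaf path $b_{T+1},\dots,b_1$. Transport the matrix down the path, so that $a^t=g_{b_t}a^{t+1}$.
4. For each $i$, let $s_i$ be the first term of $\sigma^{j_i}$, and let $u_i=(\sigma^{j_i},v_i,b_{s_i},a_i^{s_i})$, where $a_i^t$ is row $i$ of $a^t$. Output the constraint $f_e(u_1,\dots,u_k)$.

The $u_i$ are distinct because the $v_i$ are. We will use the following observation several times:
$$\text{for all links and all }t,\text{ the pair }(b_t,a^t)\text{ is uniform in }\mathcal B_t\times A_e. \tag{5.1}$$

Theorem 1.2 rests on two lemmas.

**Lemma 5.1.** *For every choice of links, $\mathsf{opt}(\Psi)\ge\mathsf{lp}(\Phi)$.*

**Lemma 5.2.** *The output $x$ of any deterministic algorithm with lookahead $r<m$ satisfies*
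$$\mathbb E\,\mathsf{val}_\Psi(x)\le\mathsf{opt}(\Phi)+\frac{2qk^2|V|}K,$$
*where the expectation is over the links.*

*Proof of Theorem 1.2.* By averaging over its coins, Lemma 5.2 also holds for a randomized algorithm. By (1.1) and the choice of $K$, the error term is less than $\frac\epsilon2\mathsf{lp}(\Phi)$. So for some choice of links, the algorithm's expected value is less than $(\alpha_{\mathrm{LP}}(\mathcal F)+\epsilon)\mathsf{opt}(\Psi)$.

The number of variables is $n_L\le T^m|V|N^Tq^R\le2^{O(T^2)}$. Hence $\log^*n_L\le L+C$ for an integer $C$ depending only on $\mathcal F$ and $\epsilon$. Put $c=2^{-C-1}$ and, given $n$, let $L=\log^*n-C-1$. If $L\le0$, no $r\ge1$ satisfies $r<c\cdot2^{\log^*n}$, and there is nothing to prove. Otherwise $n_L<n$, and we pad $\Psi$ with isolated variables that arrive last. The argument applies to every $r<2^L=c\cdot2^{\log^*n}$. ∎

*Proof of Lemma 5.1.* To assign $(\sigma,v,b,a)$, undo the transport from the root to $b$ and read the first coordinate of the resulting string. In the experiment, $(u_1,\dots,u_k)$ then receives the first column of $a^{T+1}$, which has distribution $\pi_e$. ∎

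For Max-Cut we have $\mathsf{lp}(\Phi)=1$, so Lemma 5.1 shows that the hard instances are bipartite.

### 5.2 Analysis of the algorithm

Fix a deterministic algorithm with lookahead $r<m$. We first determine what it knows.

**Proposition 5.3.** *The values assigned in phase $s$ are determined by links $1,\dots,s-1$.*

*Proof.* Define the *level* of a possible constraint as the largest first term among the sequences of its variables. By (5.1), the weight of a constraint of level at most $s$ is determined by links $1,\dots,s-1$. So these links determine the subinstance $\Psi_s$ of all such constraints.

Adjacent variables have interleaved sequences. Hence, if variables with sequences $\sigma$ and $\sigma'$ are at distance $d\le m-1$, then $\sigma'_1\le\sigma_{1+d}\le\sigma_m$. During phase $s$, every variable of a visible constraint is within distance $r\le m-1$ of an arrived variable, and arrived variables have $\sigma_m\le s$. So every visible constraint lies in $\Psi_s$.

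The constraints on a shortest path from the arrived variables to a visible constraint are themselves visible. Thus the views up to the end of phase $s$ are the same in $\Psi$ as in $\Psi_s$. ∎

Next we measure where in the tree the output loses its consistency. Identify each value in $[q]$ with its indicator vector in $\mathbb R^q$, and let $\|\cdot\|$ be the Euclidean norm.

Fix $\sigma$ and $v$. Draw a uniform string $a^{T+1}\in A_v$ and a uniform path, and transport the string down the path. Let $X$ be the value given to $(\sigma,v,b_{\sigma_1},a^{\sigma_1})$, and define
$$M^t=\mathbb E[X\mid\text{links},\,a^{T+1},\,b_{T+1},\dots,b_t]\quad(t\in[T+1]),\qquad M^{T+2}=p_{\sigma,v}=\mathbb E[X\mid\text{links}].$$
As $t$ decreases, $M^t$ is a martingale in $\Delta_q$ that ends at $M^1=X$. For $t\in[T+1]$, put
$$\mu_{\sigma,v}(t)=\mathbb E\|M^t-M^{t+1}\|^2,$$
where the expectation includes the links.

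**Proposition 5.4.** *The measure $\mu_{\sigma,v}$ has total mass at most $1$, and mass at most $1/N$ outside $[\sigma_1,\sigma_m]$.*

*Proof.* By orthogonality of increments, the total mass is $\mathbb E\|X-p_{\sigma,v}\|^2\le1$. For $t\le\sigma_1$ we have $M^t=X$, so there is no mass below $\sigma_1$. Let $s=\sigma_m$. The mass above $s$ is $\mathbb E\|M^{s+1}-p_{\sigma,v}\|^2$.

Write $M^s=H(b_s,a^s)$. By Proposition 5.3, the function $H:\mathcal B_s\times A_v\to\Delta_q$ is determined by links $1,\dots,s-1$. By (5.1), its mean is $p_{\sigma,v}$. Condition on all links except link $s$, and on $(b_{s+1},a^{s+1})$. This leaves the distribution of link $s$ unchanged. Now
$$M^{s+1}=\frac1N\sum_{b\text{ child of }b_{s+1}}H(b,g_ba^{s+1}).$$
The children form a uniform $N$-subset of $\mathcal B_s$, and the strings $g_ba^{s+1}$ are independent and uniform in $A_v$. So $M^{s+1}$ has conditional mean $p_{\sigma,v}$.

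Split the variance of $H$ as $V_1+V_2\le1$, where $V_1$ is the average over $b$ of the variance of $H(b,\cdot)$, and $V_2$ is the variance over $b$ of its mean. The random strings contribute $V_1/N$ to the variance of $M^{s+1}$. The random children, sampled without replacement, contribute at most $V_2/N$. ∎

We also need a second-order estimate, proved in Appendix A.

**Proposition 5.5.** *For $p,p'\in\Delta_q^k$ and $d=p'-p$,*
$$\big|f^\times(p')-f^\times(p)-\langle\nabla f^\times(p),d\rangle\big|\le q\sum_{i<i'}\|d_i\|\,\|d_{i'}\|.$$

*Proof of Lemma 5.2.* Fix the outcomes of steps 1 and 2 of the experiment. Reveal the links, then the matrix $a^{T+1}$, and then the path one node at a time. For each $i$, the conditional expectation of $x_{u_i}$ depends on the matrix only through row $i$. It is therefore a copy $M_i^t$ of the martingale defined above for $(\sigma^{j_i},v_i)$.

Apply Proposition 5.5 at each step of $(M_1^t,\dots,M_k^t)$. The linear terms have mean zero. Applying Cauchy–Schwarz to the others gives
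$$\mathbb Ef_e(x_{u_1},\dots,x_{u_k})\le\mathbb Ef_e^\times\big(p_{\sigma^{j_1},v_1},\dots,p_{\sigma^{j_k},v_k}\big)+q\sum_{i<i'}\mathsf{ov}\big(\mu_{\sigma^{j_i},v_i},\mu_{\sigma^{j_{i'}},v_{i'}}\big). \tag{5.2}$$
Now average over steps 1 and 2. The left side becomes $\mathbb E\,\mathsf{val}_\Psi(x)$.

For the first term on the right, fix the links and the tuple, and let $\bar p_v=\frac1K\sum_jp_{\sigma^j,v}$. Since $j_1,\dots,j_k$ are independent and $f_e^\times$ is multilinear, the term averages to
$$\sum_{e\in\Phi}w_ef_e^\times(\bar p_{v_1},\dots,\bar p_{v_k}).$$
This is the expected value of a random assignment to $\Phi$, so it is at most $\mathsf{opt}(\Phi)$.

For the second term, let $\mu_\sigma=\frac1{|V|}\sum_v\mu_{\sigma,v}$, so that $\mu_{\sigma,v}\le|V|\mu_\sigma$. By Proposition 5.4, Lemma 3.2 applies with $\eta=1/N=1/K^2$. Hence this term averages to at most
$$q\binom k2|V|\cdot\frac4K\le\frac{2qk^2|V|}K.\qquad∎$$

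## 6 Simple algorithms with constant lookahead

### 6.1 Attaining the LP ratio

Write $\Lambda(y)=\sum_ew_ef_e^+(y)$. By LP duality, each $f^+$ is a minimum of finitely many linear functions $\sum_i\langle g_i,y_i\rangle$. Let $G=G(\mathcal F)\ge1$ bound all the norms $\|g_i\|$ that occur. Theorem 1.3 follows from a lemma for solving the LP and a lemma for rounding it.

**Lemma 6.1.** *With lookahead $S$, one can compute $y_v\in\Delta_q$ when $v$ arrives so that $\Lambda(y)\ge\mathsf{lp}(\Psi)-kG\sqrt{2/S}\,W$.*

**Lemma 6.2.** *For every finite $Y\subseteq\Delta_q$ and $\gamma>0$, there is a finitely supported random map $\rho:Y\to\Delta_q$ such that, for all $f\in\mathcal F$ and $y_1,\dots,y_k\in Y$,*
$$\mathbb Ef^\times(\rho(y_1),\dots,\rho(y_k))\ge\alpha_{\mathrm{LP}}(\mathcal F)f^+(y_1,\dots,y_k)-\gamma.$$

*Proof of Theorem 1.3.* Let $Y$ be a finite $\gamma$-net of $\Delta_q$, and draw $\rho$ at the start. When $v$ arrives, compute $y_v$, move it to a nearest point $\hat y_v\in Y$, and draw $x_v$ independently from $\rho(\hat y_v)$. Moving to the net decreases $\Lambda$ by at most $kG\gamma W$. So the expected value is at least
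$$\alpha_{\mathrm{LP}}(\mathcal F)\,\mathsf{lp}(\Psi)-\big(kG\sqrt{2/S}+kG\gamma+\gamma\big)W.$$
By (1.1) and $\mathsf{lp}\ge\mathsf{opt}$, it suffices to take $\gamma$ small and $S=O_{\mathcal F}(\epsilon^{-2})$. ∎

*Proof of Lemma 6.1.* We use projected gradient ascent, with the analysis of [Zin03]. Ignore isolated variables, let $d_v=\sum_{e\ni v}w_e$, and let each $y_v^1$ be uniform. At step $s$, each constraint $e$ picks, by a fixed rule, a linear function attaining $f_e^+(y^s)$. Call its coefficient vectors $g^s_{e,v}$. With $\theta=\sqrt2/(G\sqrt S)$, set
$$h_v^s=\frac1{d_v}\sum_{e\ni v}w_eg_{e,v}^s,\qquad y_v^{s+1}=\operatorname{Proj}_{\Delta_q}(y_v^s+\theta h_v^s).$$
Let $y^*$ be an optimal solution. Projection does not increase distances, so
$$\|y_v^{s+1}-y_v^*\|^2\le\|y_v^s-y_v^*\|^2-2\theta\langle h_v^s,y_v^*-y_v^s\rangle+\theta^2G^2.$$
Summing over $s\le S$ gives $\sum_s\langle h_v^s,y_v^*-y_v^s\rangle\le G\sqrt{2S}$. The chosen linear functions dominate $f_e^+$, so
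$$\Lambda(y^*)-\Lambda(y^s)\le\sum_vd_v\langle h_v^s,y_v^*-y_v^s\rangle.$$
Since $\sum_vd_v\le kW$ and $\Lambda$ is concave, $y=\frac1S\sum_{s\le S}y^s$ satisfies the claimed bound. Each step uses only adjacent variables, so lookahead $S$ determines $y_v$. ∎

*Proof of Lemma 6.2.* Fix an integer $h\ge\max(k,k^2/\gamma)$, and consider maps $\rho$ whose probabilities are multiples of $1/h$. By the minimax theorem, it suffices to satisfy the inequality on average over an arbitrary distribution of tuples $(f,y_1,\dots,y_k)$.

Given such a distribution, build an instance on $Y\times[h]$. Draw a tuple and uniformly random distinct $i_1,\dots,i_k\in[h]$, and apply $f$ to $(y_1,i_1),\dots,(y_k,i_k)$. The LP value is at least $\mathbb Ef^+(y_1,\dots,y_k)$. Hence some assignment has value at least $\alpha_{\mathrm{LP}}(\mathcal F)$ times this quantity. Let $\rho(y)$ be its empirical distribution on $\{y\}\times[h]$. Drawing the indices independently changes the value by at most $k^2/h\le\gamma$, and turns it into $\mathbb Ef^\times(\rho(y_1),\dots,\rho(y_k))$. ∎

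### 6.2 General CSPs with lookahead 1

The ratio $q^{1-k}$ was obtained offline by LP rounding in [Tre98, STX98]. We combine that rounding rule with a hybrid argument of the kind used in [PSWZ17, BFNS15]. A minimax step removes the need for an LP solution.

*Proof of Theorem 1.5.* Write each predicate as a sum of conjunctions, one per satisfying assignment, and let $z$ be optimal. Call a conjunction *alive* if none of its assigned literals is false. If it has $j$ unassigned variables, let $Z\in\{0,1\}$ indicate whether $z$ satisfies the corresponding $j$ literals. Give an alive conjunction of weight $w$ the potential
$$w\,q^{-j}\Big(1+\frac jk(qZ-1)\Big),$$
and give the others potential $0$. The total potential starts at no less than $q^{1-k}\mathsf{opt}(\Psi)$ and ends at $\mathsf{val}_\Psi(x)$. It suffices to keep its expectation from decreasing.

Suppose $v$ arrives and is drawn from $p\in\Delta_q$. Consider an alive conjunction that requires $x_v=b$ and has $j$ unassigned variables. Put $u=qp_b$ and $c=z_v$, and let $Z'$ be the indicator for its other $j-1$ unassigned literals. Its expected change in potential is $wq^{-j}/k$ times
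$$u(k-j+1)-(k-j)+qZ'\big(u(j-1)-j\,\mathbf 1[c=b]\big).$$
Whatever $Z'$ is, this is at least
$$u(k-j+1)-(k-j)+q\,\mathbf 1[c=b]\min\{0,\,u(j-1)-j\}. \tag{6.1}$$
Let $\Gamma(p,c)$ be the sum of (6.1) over the alive conjunctions containing $v$, with coefficients $wq^{-j}/k$. The algorithm knows $\Gamma$. It chooses $p$ to maximize $\min_c\Gamma(p,c)$, by solving a linear program of constant size.

The function $\Gamma$ is concave in $p$. By the minimax theorem, its max-min value is nonnegative provided that, for every distribution $y$ of $c$, some $p$ has $\mathbb E_{c\sim y}\Gamma(p,c)\ge0$. Take
$$p_b=\frac{y_b}k+\frac{k-1}{kq}.$$
Writing $u=1+\xi$, we have $qy_b=1+k\xi$. If $u(j-1)\ge j$, then $u>1$ and (6.1) is positive. Otherwise its expectation is
$$(1+\xi)(k-j+1)-(k-j)+(1+k\xi)\big((1+\xi)(j-1)-j\big)=k(j-1)\xi^2\ge0.\qquad∎$$

## Discussion

For every finite CSP, we have determined up to a constant factor the lookahead needed for each constant ratio below $1$ other than $\alpha_{\mathrm{LP}}$. The algorithm of Theorem 1.1 is not efficient, and for Max-Cut it cannot be unless $\mathbf{NP}\subseteq\mathbf{BPP}$. It would be interesting to reach the semidefinite programming ratio in polynomial time with the same lookahead.

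Our hard instances are weighted and have unbounded degree, and our algorithms rely on randomness against an oblivious adversary. We do not settle the bounded-degree case, the deterministic case, or the optimal dependence on $\epsilon$.

## References

- [ACA+25] A. Akbari, X. Coiteux-Roy, F. d'Amore, F. Le Gall, H. Lievonen, D. Melnyk, A. Modanese, S. Pai, M.-O. Renou, V. Rozhoň, J. Suomela. Online locality meets distributed quantum computing. STOC 2025. arXiv:2403.01903.
- [AEL+23] A. Akbari, N. Eslami, H. Lievonen, D. Melnyk, J. Särkijärvi, J. Suomela. Locality in online, dynamic, sequential, and distributed graph algorithms. ICALP 2023.
- [BFNS15] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. SIAM J. Comput., 2015.
- [BNS13] A. Beimel, K. Nissim, U. Stemmer. Private learning and sanitization: pure vs. approximate differential privacy. RANDOM 2013.
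- [BNSV15] M. Bun, K. Nissim, U. Stemmer, S. Vadhan. Differentially private release and learning of threshold functions. FOCS 2015.
- [CL23] Y.-J. Chang, Z. Li. The complexity of distributed approximation of packing and covering integer linear programs. arXiv:2305.01324.
- [CLN+23] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Õptimal differentially private learning of thresholds and quasi-concave optimization. STOC 2023. arXiv:2211.06387.
- [FMW25] Y. Fei, D. Minzer, S. Wang. A dichotomy theorem for multi-pass streaming CSPs. Preprint, 2025.
- [GW94] M. Goemans, D. Williamson. New 3/4-approximation algorithms for the maximum satisfiability problem. SIAM J. Discrete Math., 1994.
- [KMPS26] T. Kesselheim, M. Molinaro, K. Patton, S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616.
- [Lal26] A. K. Lalani. Randomized online MAX-SAT cannot beat 3/4 even with full clause information. arXiv:2612.03234.
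- [MPX13] G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
- [PB16] N. Pena, A. Borodin. On the limitations of deterministic de-randomizations for online bipartite matching and max-sat. arXiv:1608.03182.
- [PSWZ17] M. Poloczek, G. Schnitger, D. Williamson, A. van Zuylen. Greedy algorithms for the maximum satisfiability problem: simple algorithms and inapproximability bounds. SIAM J. Comput., 2017.
- [Rag08] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
- [RS09] P. Raghavendra, D. Steurer. How to round any CSP. FOCS 2009.
- [STX98] M. Serna, L. Trevisan, F. Xhafa. The (parallel) approximability of non-Boolean satisfiability problems and restricted integer programming. STACS 1998.
- [Tre98] L. Trevisan. Parallel approximation algorithms by positive linear programming. Algorithmica, 1998.
- [Yos11] Y. Yoshida. Optimal constant-time approximation algorithms and (unconditional) inapproximability results for every bounded-degree CSP. STOC 2011. arXiv:1006.3368.
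- [Zin03] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.

## A Deferred technical proofs

*Proof of Proposition 3.3.* Part 1 is Cauchy–Schwarz on each fiber of the map. Part 2 is Cauchy–Schwarz at each point. For part 3, write $\mu=\kappa+\lambda$ and $\mu'=\kappa'+\lambda'$, where $\lambda,\lambda'$ are the removed parts. Pointwise,
$$\sqrt{\mu\mu'}\le\sqrt{\kappa\kappa'}+\sqrt{\lambda\mu'}+\sqrt{\kappa\lambda'}.$$
By Cauchy–Schwarz, each of the last two terms sums to at most $\sqrt\eta$. ∎

*Proof of Proposition 5.5.* Let $\psi(s)=f^\times(p+sd)$ for $s\in[0,1]$. By multilinearity, $\frac12\psi''(s)$ is a sum over pairs $i<i'$. The term for a pair is $f^\times$ evaluated with $d_i,d_{i'}$ in positions $i,i'$ and with probability vectors elsewhere. Since $0\le f\le1$, its absolute value is at most $\|d_i\|_1\|d_{i'}\|_1\le q\|d_i\|\|d_{i'}\|$. Taylor's theorem completes the proof. ∎
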